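# The Largest Neutralino Mass on the Higgs Pole

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive upper bounds on the mass of a thermal neutralino that remain valid on the pole of the heavy Higgs bosons of the minimal supersymmetric standard model. They hold to leading order in the couplings, for arbitrary complex gaugino and higgsino masses, any heavy Higgs mass and any tan β. All neutralino and chargino co-annihilations are included. If sfermions and gluinos do not co-annihilate, Ωh² ≤ 0.12 requires a neutralino mass below 28 TeV. With unified gaugino masses the bound is 16 TeV, and it drops to 10 TeV at the large tan β where minimal supergravity reaches the pole. The accepted limit of 34 TeV, which comes from a numerical scan, therefore cannot be reached by the mechanism for which it was obtained. On the other hand, that limit is exceeded once sleptons co-annihilate. We give an example in which a 39 TeV bino has the observed density and the vacuum is sufficiently long-lived.

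## 1. Introduction

The density of cold dark matter (DM) has been measured to be $\Omega h^2=0.12$ [1]. If the lightest supersymmetric particle (LSP) is a stable neutralino $\chi$ that was once in thermal equilibrium, this number limits its mass, because annihilation cross sections fall like $1/m_\chi^2$. Unitarity gives a limit of order 100 TeV [2]. In the minimal supersymmetric standard model (MSSM) the couplings are known, and one should be able to do much better.

Drees and Nojiri [3] studied this question in minimal supergravity (SUGRA). They obtained a simple bound for a bino-like LSP away from poles, but showed that it fails when $2m_\chi$ is close to the mass $m_P$ of the pseudoscalar Higgs boson. For a mixed LSP on this pole they could only estimate that $\Omega h^2\le1$ is violated at masses of order 100 TeV.

Poles and co-annihilation can be treated accurately at any given point of parameter space [4,5], and the largest mass has since been sought numerically. Profumo [6] found about 5 TeV for unified gaugino masses and 12 TeV for anomaly-mediated ones, both at $\tan\beta=40$. Gilmore [7] scanned over the neutralino composition and $\tan\beta$, and reported masses up to 34 TeV. This is the most general limit known to us. It is not a proven bound, and ref. [7] notes that two public codes disagreed on the pole by up to a factor of two.

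An analytic limit exists for a single species and a narrow resonance [8]. It does not apply here, since up to eight Majorana states and four Higgs bosons take part, and the mass splittings, the width and the temperature are all comparable. Resonant annihilation of a long-lived stau was studied in ref. [9], where resonant co-annihilation of the two staus is mentioned but not pursued. Much heavier neutralinos are possible through non-perturbative QCD effects if a coloured sparticle is nearly degenerate with the LSP [6,10]. We do not consider that case.

In this paper we bound the resonant annihilation rate analytically over the whole neutralino, chargino and Higgs parameter space. Two new inequalities make this possible. The first limits the thermally averaged Higgs coupling for any mixing and any phases. The second shows that a set of split thresholds never uses the pole more efficiently than one optimally placed threshold. The resulting bounds lie below both the estimate of ref. [3] and the limit of ref. [7]. We also show that resonant slepton co-annihilation allows a heavier LSP than any found in ref. [7].

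Sec. 2 sets up the calculation. Sec. 3 contains two examples, sec. 4 the bounds, and sec. 5 our conclusions. The longer derivations are given in three Appendices. All numbers come from direct evaluation of the formulae shown; no relic density code has been used.

## 2. Formalism

We first reduce the relic density constraint to a condition on one integral (sec. 2a). We then give the resonant cross section (sec. 2b) and the masses and couplings that enter it (sec. 2c).

We write $m=m_\chi$ and only need to consider $m\ge10$ TeV. As in refs. [3,7], we assume standard cosmology, kinetic equilibrium, and tree-level cross sections with zero-temperature masses. Co-annihilating states are in relative chemical equilibrium. We drop relative corrections of order $T/m\le1/25$ and $M_Z/m$, which change the masses quoted below by a few percent.

### 2a. Calculation of the DM density

The ratio $Y$ of the total sparticle number density to the entropy density obeys [4,5]

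$$\frac{dY}{dT}=\sqrt{\frac{\pi}{45}}\,M_{Pl}\,g_*^{1/2}\langle\sigma v\rangle\,(Y^2-Y_{eq}^2),\qquad \Omega h^2=2.744\cdot10^8\,\frac{m}{\rm GeV}\,Y_0, \tag{1}$$

where $M_{Pl}=1.221\cdot10^{19}$ GeV and $Y_0$ is the present value of $Y$. For $Z$ degenerate internal states, $Y_{eq}=1.36\cdot10^{-3}Z\,x^{3/2}e^{-x}$ with $x=m/T$. We define

$$J(x)=\frac1m\int_0^{m/x}dT\,\langle\sigma v\rangle . \tag{2}$$

Dividing eq. (1) by $Y^2$, integrating, and using $Y\ge Y_{eq}$ and $g_*^{1/2}\le10.4$ gives

$$1/Y_0\le1/Y_{eq}(x)+10.4\sqrt{\pi/45}\,M_{Pl}\,m\,J(x).$$

At $x=25$ the first term is less than 1% of the required $1/Y_0$, since $Z\ge2$. A *necessary* condition for $\Omega h^2\le0.12$ is therefore

$$J(25)\ge J_0=6.75\cdot10^{-11}\ {\rm GeV}^{-2}. \tag{3}$$

In our examples $Y_{eq}(36)$ is below 5% of the observed $Y_0$, so that inverse annihilation is negligible for $x\ge36$. With $g_*^{1/2}=10$, a *sufficient* condition is then

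$$J(36)\ge7.1\cdot10^{-11}\ {\rm GeV}^{-2}. \tag{4}$$

### 2b. The annihilation cross section

For $m_P\gg M_Z$ the heavy Higgs bosons are the four real components $\phi_a$ of a doublet $\Phi$, with common mass $m_P$. Each has width $\gamma m_P$ into quarks and leptons, where

$$\gamma=\frac{3y_t^2\cot^2\beta+(3y_b^2+y_\tau^2)\tan^2\beta}{16\pi}=0.032\cot^2\beta+1.0\cdot10^{-5}\tan^2\beta . \tag{5}$$

We use Standard Model couplings at a scale of a few tens of TeV: $y_t=0.73$, $y_b=0.0114$, $y_\tau=0.0104$, $g^2=0.39$ and $g'^2=0.135$.

We count each chargino as two Majorana fermions, so that there are eight states $\chi_i$ with masses $m_i>0$. Only the pseudoscalar couplings

$${\cal L}=\frac i2\sum\phi_a\,P^a_{ij}\,\bar\chi_i\gamma_5\chi_j \tag{6}$$

contribute to the $s$ wave. The matrices $P^a$ are real and symmetric. Scalar couplings give $p$ wave terms of relative order $T/m$.

Let $E=mu^2$ be the kinetic energy of a pair in its centre-of-mass frame. The ordered pair $(i,j)$ contributes $(P^a_{ij})^2m_Pu/16\pi$ to the width of $\phi_a$. The Breit–Wigner formula then gives

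$$\sigma_{ij}v\le\frac{\pi}{4m}W_{ij}\,L(E-D_{ij}),\qquad L(E)=\frac{w/\pi}{E^2+w^2}, \tag{7}$$

with

$$W_{ij}=\sum_a(P_{ij}^a)^2,\qquad D_{ij}=m_P-m_i-m_j,\qquad w=\gamma m .$$

This is an inequality because we have omitted the decays into sparticles from the total width in the denominator.

The fraction of sparticles in state $i$ is $r_i=e^{-m_i/T}/\sum_ke^{-m_k/T}$. Thermal averaging gives

$$\langle\sigma v\rangle\le\frac{\pi}{2m}\sum_{ij}W_{ij}\,r_ir_j\,f(T,D_{ij}), \tag{8}$$

$$f(T,D)=\int_0^\infty dE\,\sqrt{\frac{E}{\pi T^3}}\;e^{-E/T}L(E-D). \tag{9}$$

The total weight in eq. (8) is the effective coupling

$$Q(T)=\sum_{ij}W_{ij}r_ir_j=\sum_a{\rm Tr}\,(P^a\rho P^a\rho),\qquad\rho=\frac{e^{-{\cal M}/T}}{{\rm Tr}\,e^{-{\cal M}/T}}, \tag{10}$$

where ${\cal M}$ is the real symmetric mass matrix. The second form holds in any basis, so we never have to diagonalize ${\cal M}$.

Since $L$ has unit area, the pole contributes to $m^2J$ at second order in the couplings. Non-resonant diagrams and their interference with the pole enter at fourth order, as do radiative corrections. "Leading order" below means the pole contribution, with the finite width retained. We return to the other terms at the end of sec. 4.

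### 2c. The particle spectrum

Let $\lambda_0$ be the bino and $\lambda_{1,2,3}$ the winos. We set $g_0=g'$, $g_{1,2,3}=g$ and $\tau^A=(1,\vec\sigma)$. The higgsinos form a Dirac doublet $\Psi$. After rephasing the fields to make their masses $|M_1|$, $|M_2|$ and $|\mu|$, the couplings to the light doublet $H$ and to $\Phi$ are

$${\cal L}=-\sum_A\frac{g_A}{\sqrt2}\,\bar\lambda_A\Big[e^{i\theta_A}(H\sin\beta+\Phi\cos\beta)^\dagger P_L+e^{-i\theta_A}(H\cos\beta-\Phi\sin\beta)^\dagger P_R\Big]\tau^A\Psi+{\rm h.c.} \tag{11}$$

The angles $\theta_0$ and $\theta_1=\theta_2=\theta_3$ are fixed by the phases of $M_1\mu$ and $M_2\mu$, and are arbitrary. The scalar coupling of $H$ and the pseudoscalar coupling of $\Phi$ both depend only on

$$\zeta_A=\frac{g_A}{2\sqrt2}\left(e^{i\theta_A}\sin\beta+e^{-i\theta_A}\cos\beta\right),\qquad|\zeta_A|^2\le\frac{g_A^2}{8}(1+s), \tag{12}$$

where $s=\sin2\beta$.

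We identify the space of the four Majorana higgsinos with $\mathbb C^2$, with the real inner product $\langle x,y\rangle={\rm Re}\,x^\dagger y$. Let $e_a$ be a real orthonormal basis of this space, and $\langle H\rangle=v_0n/\sqrt2$ with $n=(0,1)^T$ and $v_0=246$ GeV. Then ${\cal M}$ has diagonal entries $|M_1|$, $|M_2|$ (three times) and $|\mu|$ (four times). It connects gaugino $A$ to the higgsino vector $V_A$, while $P^a$ connects it to the vector $b_A^a$:

$$V_A=v_0\,\zeta_A^*\,\tau^An,\qquad b_A^a=\zeta_A\,\tau^Ae_a . \tag{13}$$

A common phase of the $b^a_A$ has been absorbed in the choice of $e_a$, and $P^a$ has no other entries. The $\gamma_5$ part of the mixing mass term is removed by a chiral rotation through an angle of order $M_Z/m$, and can be dropped.

## 3. Examples

The rate can be computed explicitly if $Z$ internal states are degenerate and each $\phi_a$ has width $\gamma_\chi m_Pu$ into pairs of them. There are then four two-body channels. Each has cross section $\pi{\cal P}/(mu)^2$, where

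$${\cal P}(u)=\frac{4\gamma\gamma_\chi u}{(u^2-D/m)^2+(\gamma+\gamma_\chi u)^2},\qquad D=m_P-2m . \tag{14}$$

The full width is kept here, so ${\cal P}\le1$ as required by unitarity. The effective cross section is $\sigma v=16\pi{\cal P}/(Z^2m^2u)$. Doing the temperature integral first [5], we find

$$J(x)=\frac{64\pi}{Z^2m^2}\,I(x),\qquad I(x)=\int_0^\infty du\,{\cal P}(u)\,{\rm erfc}(u\sqrt x). \tag{15}$$

Condition (4) is thus satisfied for $m\le1680\ {\rm TeV}\cdot\sqrt{I(36)}/Z$.

In both examples we take $\tan\beta=4$, so that $\gamma=2.16\cdot10^{-3}$, and $D=2.5\cdot10^{-3}m$. Table 1 lists the integrand. The trapezoidal rule on this grid is accurate to about 2%.

**Table 1.** The factors in the integrand of eq. (15) for $x=36$.

| $u$ | 0.02 | 0.04 | 0.06 | 0.08 | 0.10 | 0.12 | 0.14 | 0.16 |
|---|---|---|---|---|---|---|---|---|
| ${\rm erfc}(6u)$ | .865 | .734 | .611 | .497 | .396 | .309 | .235 | .175 |
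| ${\cal P}$, wino–higgsino | .150 | .418 | .531 | .254 | .113 | .058 | .034 | .022 |
| ${\cal P}$, sleptons | .314 | .720 | .828 | .470 | .234 | .127 | .076 | .049 |

Our first example has $|M_2|=|\mu|$, $\theta_3=0$ and a heavy bino. It serves only to gauge the bounds of sec. 4, and we neglect the splittings due to $v_0$. Then $Z=14$ and $\gamma_\chi=3g^2(1+s)/64\pi=8.56\cdot10^{-3}$. This gives $I=0.019$ and

$$m\simeq17\ {\rm TeV}. \tag{16}$$

In the second example the LSP is a pure bino. The third generation slepton doublet $\tilde L$ and singlet $\tilde E$ lie a few GeV above it. This lets them decay promptly, and changes $J$ only at the percent level.

The trilinear couplings of $\tilde L\tilde E$ to $H$ and $\Phi$ are $y_\tau(A_\tau-\mu\tan\beta)$ and $y_\tau(A_\tau\tan\beta+\mu)$, respectively. We choose $A_\tau=\mu\tan\beta$. The staus then do not mix, and the scalar potential contains

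$$a\,\Phi\tilde L\tilde E+{\rm h.c.},\qquad a=y_\tau\mu/\cos^2\beta . \tag{17}$$

We take $a=2m$, which corresponds to $\mu\simeq11m$, and decouple all other sparticles. The loop expansion parameter $a^2/(16\pi^2m^2)=0.025$ is small. Charge-breaking minima exist, but Appendix C shows that the tunnelling action exceeds 480. Our vacuum therefore far outlives the present age of the universe.

Gauge interactions convert binos and sleptons into each other much faster than the universe expands, so $Z=2+4+2=8$. The reaction $\tilde L\tilde E\to\Phi^*\to f\bar f'$ proceeds from the $s$ wave, with $\gamma_\chi=a^2/(64\pi m^2)=0.0199$. Table 1 gives $I=0.034$, so the observed density can be obtained for

$$m\simeq39\ {\rm TeV}. \tag{18}$$

This exceeds eq. (16) for two reasons: fewer states share the four channels, and $a$ is not tied to a gauge coupling. The result is not very sensitive to $\tan\beta$. For $\tan\beta=2.5$ and $D=3\cdot10^{-3}m$, eq. (15) gives 36 TeV.

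The example needs non-universal soft terms and is finely tuned. We have not specified the squark sector, and hence have not imposed the mass of the light Higgs boson.

## 4. Bounds

We now assume that sfermions and gluinos are too heavy to co-annihilate. Masses above $1.5m$ are sufficient. We distinguish three cases:

* **I.** The wino is not populated, $|M_2|\ge1.5|M_1|$. This includes unified gaugino masses, and hence minimal SUGRA.
* **II.** The bino is not populated, $|M_1|\ge1.5|M_2|$. This includes anomaly mediation.
* **III.** $M_1$ and $M_2$ are unrestricted.

In all cases $\mu$, $m_P$, $\tan\beta$ and the phases are free.

Our first inequality, derived in Appendix A, is

$$Q(T)\le\bar Q(T)=\frac{\bar g^2(1+s)}{16}\left[1+k\,\min\left(1,\frac{T_*^2}{T^2}\right)\right], \tag{19}$$

with the constants of Table 2. The term proportional to $k$ allows for the gain at low temperature, when a single mixed state can dominate the population.

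**Table 2.** The constants in eqs. (19) and (22).

| Case | $\bar g$ | $k$ | $T_*/\sqrt{1+s}$ | $\bar m$ |
|---|---|---|---|---|
| I | $g'$ | 1 | 18.3 GeV | 14.0 TeV |
| II | $g$ | 0 | – | 23.8 TeV |
| III | $g$ | 1.69 | 21.9 GeV | 23.8 TeV |

Our second inequality removes the mass splittings from eq. (8). One might expect split thresholds to help, by keeping some pair on resonance as the universe cools. In fact the populations move the wrong way.

The sum in eq. (8) is $Q(T)$ times an average of $f(T,D_{ij})$, with weights proportional to $W_{ij}e^{D_{ij}/T}$. Raising $T$ multiplies these weights by a decreasing function of $D_{ij}$. Each quantile $D_\xi(T)$, $0<\xi<1$, of this distribution is therefore a non-increasing function of $T$, and

$$\sum_{ij}W_{ij}r_ir_jf(T,D_{ij})=Q(T)\int_0^1d\xi\,f(T,D_\xi(T)).$$

We show in Appendix B that $f(T,D)$ has a single maximum in $D$, at a point $\hat D(T)$ that *increases* with $T$.

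Fix $\xi$, and consider the closed intervals with end points $D_\xi(T)$ and $\hat D(T)$. As $T$ increases, one end point never rises and the other never falls. No interval can then lie strictly to one side of another. The intervals thus intersect pairwise, and so have a common point $\bar D_\xi$. Since $\bar D_\xi$ lies between $D_\xi(T)$ and the maximum, $f(T,D_\xi(T))\le f(T,\bar D_\xi)$ for every $T$. Integrating over $T$ and $\xi$ gives

$$J(25)\le\frac{\pi}{2m^2}\,\max_D\int_0^{m/25}dT\,\bar Q(T)\,f(T,D). \tag{20}$$

The constant term in $\bar Q$ leads to the integral

$$\eta=\max_D\int_0^{m/25}dT\,f(T,D). \tag{21}$$

It depends only on $\gamma$, decreases with $\gamma$, and is evaluated in Appendix B. For the other term we use $f\le1/(2\pi w)$, which follows from $L\le1/(\pi w)$. Combining eqs. (3), (19) and (20), we obtain our central result:

$$\frac{m^2}{\bar m^2}\le B\equiv(1+s)\left[\eta+\frac{kT_*}{\pi\gamma m}\right],\qquad\bar m^2=\frac{\pi\bar g^2}{32J_0}. \tag{22}$$

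The only model parameter left in this inequality, apart from $m$, is $\tan\beta$. In Table 3 we cover its whole range by six intervals, using the smallest $\gamma$ and the largest $s$ in each.

**Table 3.** Upper limits on $B$, for $m=16$ TeV in case I and $m=28$ TeV in case III.

| $\tan\beta$ | $10^3\gamma$ | $1+s$ | $\eta$ | $B_{\rm I}$ | $B_{\rm II}$ | $B_{\rm III}$ |
|---|---|---|---|---|---|---|
| $\le2$ | 8.04 | 2 | .330 | 0.79 | 0.66 | 0.81 |
| 2–3 | 3.65 | 1.8 | .445 | 1.04 | 0.80 | 1.08 |
| 3–4 | 2.16 | 1.6 | .517 | 1.17 | 0.83 | 1.22 |
| 4–5 | 1.53 | 1.471 | .562 | 1.25 | 0.83 | 1.32 |
| 5–6 | 1.25 | 1.385 | .587 | 1.29 | 0.81 | 1.36 |
| $\ge6$ | 1.13 | 1.325 | .599 | 1.28 | 0.79 | 1.36 |

For $m=16$, 22 and 28 TeV in cases I, II and III, the left side of eq. (22) equals 1.30, 0.85 and 1.38. Each value exceeds every entry in the corresponding column. The left side grows with $m$ and $B$ does not, so

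$$m_\chi<16\ {\rm TeV}\ \ ({\rm I}),\qquad m_\chi<22\ {\rm TeV}\ \ ({\rm II}),\qquad m_\chi<28\ {\rm TeV}\ \ ({\rm III}). \tag{23}$$

The bound for case II does not depend on $v_0$, and lies only 30% above the example (16).

In minimal SUGRA the pole is reached at large $\tan\beta$ [3,11]. For $\tan\beta\ge30$ we have $\gamma\ge9\cdot10^{-3}$, $\eta<0.33$ and $s<0.067$. At $m=10$ TeV this gives $B_{\rm I}<0.43$, while $m^2/\bar m^2=0.51$. Hence

$$m_\chi<10\ {\rm TeV}\qquad({\rm case\ I},\ \tan\beta\ge30). \tag{24}$$

Slightly weaker bounds hold if the masses depend on temperature, as they do when the electroweak symmetry is restored. Eq. (19) remains true for any expectation value $v_0(T)\le246$ GeV, but eq. (20) need not. We then maximize $f$ at each $T$ separately. The kernel in eq. (9) has area $1/2$ and height $0.242/T$. Its overlap with $L$ cannot exceed that of a centred box with the same area and height, so

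$$f\le\frac{0.242}{T}\,\frac2\pi\arctan\frac{1.033\,T}{w},\qquad\int_0^{m/25}dT\,\max_Df\le0.242\left[\ln\frac{1.033}{25\gamma}+15.5\,\gamma\right]. \tag{25}$$

Using this in place of $\eta$ changes the three bounds (23) to 18, 26 and 31 TeV.

Finally we comment on higher orders, for which we claim no strict bound. The quantity $\sqrt J$ is a norm of the annihilation amplitudes. Even with maximal interference, non-resonant diagrams can therefore raise a mass bound by at most $m\sqrt{J_{nr}/J_0}$, where $J_{nr}$ is their own contribution to $J(25)$. The cross section of a pure wino, $3g^4/(16\pi m^2)$ [12], makes this 2.3 TeV. Closing the gap between 28 and 34 TeV would take more than six times that cross section, interfering fully with the pole.

Long-range forces [13] are omitted here, as in refs. [3,7]. They can be sizable for wino–higgsino pairs, so the bounds in cases II and III in particular are leading-order statements. For the degenerate wino–higgsino system, ${\cal P}\le1$ in eq. (15) limits resonant annihilation of free pairs to $m<42$ TeV, whatever the potential.

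## 5. Summary and Conclusions

We have shown that the heavy Higgs pole, which prevented a general bound on the LSP mass in ref. [3], can be controlled analytically. At leading order, and without sfermion or gluino co-annihilation, the LSP must be lighter than 28 TeV for all mixings and phases. With unified gaugino masses it must be lighter than 16 TeV, and lighter than 10 TeV if also $\tan\beta\ge30$.

The value of 34 TeV reported in ref. [7] lies above our bound, although it was obtained in the same tree-level framework. That reference quotes the higher of two discrepant numerical results, and our analysis indicates that this result is an overestimate.

The restriction on sfermions cannot be dropped. Resonant co-annihilation of doublet and singlet sleptons allows a 39 TeV bino. To our knowledge this is the heaviest thermal MSSM neutralino yet found without coloured co-annihilation partners.

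Our bounds concern the LSP only. As stressed in ref. [3], a higgsino-like LSP allows all other sparticles to be far heavier.

## Appendix A: The effective coupling

We write $\rho$ in blocks: $G$ acts on the gauginos, $K$ on the higgsinos, and the off-diagonal block has rows $C_A\in\mathbb C^2$. Eq. (10) becomes $Q=Q_1+Q_2$, with

$$Q_1=2\sum_{a,A,B}G_{AB}\langle b_A^a,Kb_B^a\rangle,\qquad Q_2=2\sum_{a,A,B}\langle b_A^a,C_B\rangle\langle b_B^a,C_A\rangle .$$

Charge conservation implies $C_A=c_A\tau^An$, with complex $c_A$ and $c_1=c_2$. It also implies that $G_{03}$ is the only off-diagonal element of $G$.

Let $p_B$, $p_W$ and $p_H$ be the bino, wino and higgsino populations, which sum to one. We put $\kappa={\rm Tr}(K\tau^3)$ and $d_A=\zeta_Ac_A$. Completeness of the $e_a$ turns the $(A,B)$ term of $Q_2$ into $\pm2\,{\rm Re}(d_Ad_B^*)$, with the upper sign if $\tau^A$ and $\tau^B$ commute. We find

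$$Q_1=2\left(|\zeta_3|^2p_W+|\zeta_0|^2p_B\right)p_H+4\,G_{03}\,{\rm Re}(\zeta_0^*\zeta_3)\,\kappa, \tag{A.1}$$

$$Q_2=2|d_0+d_3|^2+8\,{\rm Re}\,[d_1^*(d_0-d_3)] . \tag{A.2}$$

Setting $d_3=d_1+\epsilon$ and completing the square in $d_1$ gives

$$Q_2\le2|d_0+\epsilon|^2+\tfrac23|3d_0-\epsilon|^2=8|d_0|^2+\tfrac83|\epsilon|^2 . \tag{A.3}$$

Below we use $\bar\zeta^2=g^2(1+s)/8$, $t^2=g'^2/g^2=0.346$, and $y=|V_0|/T\le32\ {\rm GeV}\sqrt{1+s}/T$.

**Case I.** Here $Q=2|\zeta_0|^2(p_Bp_H+|c_0|^2)$, with $|c_0|^2\le p_Bp_H\le1/4$. The bino mixes with one higgsino, and the other three are spectators. With $\Delta=(|\mu|-|M_1|)/2T$ and $R=\sqrt{y^2+\Delta^2}\ge\Delta$,

$$|c_0|=\frac{y\sinh R}{R\,(2\cosh R+3e^{-\Delta})}\le\frac{y\,(e^{2R}-1)}{2R\,(e^{2R}+4)}\le\frac{2y}{7}.$$

The last step holds because the coefficient of $y$ has maximum 0.281, near $R=1$. Thus $4|c_0|^2\le\min(1,16y^2/49)$, which gives eq. (19).

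**Case II.** The vectors $V_1,V_2,V_3$ are orthogonal and of equal length. Hence ${\cal M}$ consists of three identical $2\times2$ blocks and one unmixed neutral higgsino. It follows that $\epsilon=d_0=0$, so $Q_2\le0$ and $Q\le2\bar\zeta^2p_Wp_H\le\bar\zeta^2/2$.

**Case III.** We first derive a bound valid at all temperatures. Let $\Pi$ reverse the sign of the higgsinos. Then

$$Q_1-Q_2=\sum_a{\rm Tr}(P^a\rho P^a\,\Pi\rho\Pi)\ge0,$$

since each term is the trace of a product of two positive matrices. Using $|\kappa|\le p_H$ and $G_{03}^2\le G_{00}G_{33}$ in eq. (A.1), we get

$$Q\le2Q_1\le4\bar\zeta^2(1+t^2)\,p_H(1-p_H)\le\bar\zeta^2(1+t^2). \tag{A.4}$$

For a better bound at high temperature we compare $\rho$ with the thermal state $\rho'$ obtained by setting $V_0=0$. In $\rho'$ we have $c_0'=G_{03}'=0$, and $c_3'=c_1'$ as in case II. Moreover $\kappa'$ is the population of one mixed higgsino minus that of the unmixed one. Jensen's inequality, $\langle\psi|e^{-{\cal M}/T}|\psi\rangle\ge e^{-|\mu|/T}$ for a unit higgsino vector $\psi$, shows that $\kappa'\ge0$.

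Next, expand $e^{-{\cal M}/T}$ in the mixing. The higgsino block of ${\cal M}$ is proportional to the identity. Every term of $G_{03}$ is therefore a positive coefficient times an odd power of

$$\langle V_0,V_3\rangle=-v_0^2\,{\rm Re}(\zeta_0^*\zeta_3).$$

Hence $G_{03}\,{\rm Re}(\zeta_0^*\zeta_3)\le0$. Together with $\kappa'\ge0$, this bounds the last term of eq. (A.1) by $4t\bar\zeta^2|G_{03}||\kappa-\kappa'|$. Since $|c_0|^2\le p_Bp_H$, eqs. (A.1) and (A.3) give

$$\frac{Q}{\bar\zeta^2}\le\frac12+(10t^2-2)|c_0|^2+4t\,|G_{03}||\kappa-\kappa'|+\frac83|c_3-c_1|^2 . \tag{A.5}$$

Let $\delta=\rho-\rho'$. Keeping some of its matrix elements and applying the Cauchy–Schwarz inequality,

$${\rm Tr}\,\delta^2\ge2|c_0|^2+2G_{03}^2+\tfrac14(\kappa-\kappa')^2+\tfrac43|c_3-c_1|^2 .$$

Because $t^2<1/2$, the last two terms of eq. (A.5) sum to at most $2\,{\rm Tr}\,\delta^2-4|c_0|^2$.

The quantum Pinsker inequality [14] states that ${\rm Tr}\,\rho(\ln\rho-\ln\rho')\ge\frac12\|\delta\|_1^2$, where $\|\cdot\|_1$ is the trace norm. Adding the same inequality with $\rho$ and $\rho'$ interchanged gives

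$$\|\delta\|_1^2\le{\rm Tr}\,\delta(\ln\rho-\ln\rho')=-\frac2T\langle V_0,C_0\rangle\le2y|c_0| .$$

As $\delta$ is traceless, ${\rm Tr}\,\delta^2\le\frac12\|\delta\|_1^2\le y|c_0|$. Therefore

$$\frac{Q}{\bar\zeta^2}\le\frac12+2y|c_0|-(6-10t^2)|c_0|^2\le\frac12\left(1+\frac{y^2}{3-5t^2}\right). \tag{A.6}$$

Eqs. (A.4) and (A.6) are eq. (19), with $k=1+2t^2$ and $T_*=32\ {\rm GeV}\sqrt{(1+s)/[k(3-5t^2)]}$.

## Appendix B: The thermal line shape

Eq. (9) can be written as $f={\rm Im}\,F(z)/(2\pi T)$, with $z=(D+iw)/T$ and

$$F(z)=\frac2{\sqrt\pi}\int_0^\infty\frac{\sqrt x\,e^{-x}\,dx}{x-z},\qquad zF'+(z-\tfrac12)F+1=0 . \tag{B.1}$$

The convolution of a log-concave density with a unimodal one is unimodal [15]. Since $\sqrt x\,e^{-x}$ is log-concave, $f$ has a single maximum $\hat D(T)$.

The sign of $\partial f/\partial D$ is that of ${\rm Im}\,F'$. Where ${\rm Im}\,F'=0$, the derivative of the differential equation in (B.1) gives

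$$T\,\partial_T\,{\rm Im}F'=-{\rm Im}(zF'')={\rm Im}\,z\;{\rm Re}F'+{\rm Im}F=\frac{4\,{\rm Im}\,z}{\sqrt\pi}\int_0^\infty dx\,\sqrt x\,e^{-x}\frac{(x-{\rm Re}\,z)^2}{|x-z|^4}>0 .$$

At fixed $D$, the slope $\partial f/\partial D$ can thus pass through zero only upwards as $T$ grows. Hence $\hat D(T)$ increases, as used in sec. 4.

To evaluate eq. (21) we now set $z=25(D+iw)/m=|z|e^{i\vartheta}$, so that ${\rm Im}\,z=25\gamma$. The integral is a bounded harmonic function $\Xi(z)$ in the upper half plane. Its boundary values are ${\rm erfc}\sqrt z$ on the positive axis and zero on the negative axis. By the maximum principle, $\eta$ decreases with $\gamma$.

Eq. (B.1) gives $F=2+2i\sqrt{\pi z}\,e^{-z}-4z+\frac83z^2-\frac{16}{15}z^3+\dots$. Integrating,

$$\Xi(z)=\frac1{2\pi}\,{\rm Im}\int_z^\infty\frac{F(z')}{z'}\,dz'=1-\frac\vartheta\pi-{\rm Re}\,{\rm erf}\sqrt z+\frac2\pi\,{\rm Im}\left(z-\frac{z^2}3+\frac{4z^3}{45}-\dots\right). \tag{B.2}$$

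This is stationary in $D$ where $\arg F=\arg z$. There is only one such point, for the following reason. On the negative axis $\arg F=0$. On the positive axis $\arg F$ increases, because eq. (B.1) gives $({\rm Re}F/{\rm Im}F)'=-1/(z\,{\rm Im}F)<0$. Being bounded and harmonic, $\arg F$ then increases along every horizontal line, whereas $\arg z$ decreases.

For the six rows of Table 3 the maximum lies at $\vartheta\simeq0.78$, 0.62, 0.53, 0.48, 0.45 and 0.44. There $|z|<0.3$, and eq. (B.2) gives the listed values of $\eta$, rounded up.

## Appendix C: Lifetime of the vacuum

We check that the second example of sec. 3 is metastable. The decay rate is governed by the bounce action [16], which can be bounded from below by functional inequalities (compare ref. [17]).

Let $\phi$, $l$ and $e$ be the canonically normalized moduli of $\Phi$, $\tilde L$ and $\tilde E$. The quartic $F$ and $D$ terms are non-negative, and $H$ has no cubic coupling. Neglecting the weak scale and the decoupled scalars, the tree-level potential obeys

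$$V\ge\tfrac12m^2(4\phi^2+l^2+e^2)-\frac a{\sqrt2}\,\phi\,l\,e .$$

In $d=3$ or 4 dimensions the Gagliardo–Nirenberg inequality reads

$$\int|\varphi|^3\le C_d\left(\int(\partial\varphi)^2\right)^{d/4}\left(\int\varphi^2\right)^{(6-d)/4}.$$

With the best constant $C_d$, it is saturated by the bounce of the one-field potential $m^2\varphi^2/2-b\varphi^3/3$ [18].

Let ${\cal G}$ be the integral of the squared gradients of all fields, and $N=\int(4\phi^2+l^2+e^2)$. Hölder's inequality and the inequality of arithmetic and geometric means give

$$-\int V\le\frac b3\,C_d\,{\cal G}^{d/4}N^{(6-d)/4}-\frac{m^2N}2,\qquad b^2=\frac{a^2}{6\cdot4^{(6-d)/6}} . \tag{C.1}$$

By scaling, any bounce has $-\int V=(d-2){\cal G}/2d$ and action ${\cal G}/d$. The smallest ${\cal G}$ compatible with this relation and eq. (C.1) is that of the one-field bounce.

In four dimensions the one-field action is $90.857\cdot9m^2/(4b^2)=204.4\,m^2/b^2$ [19]. For $a=2m$ this yields

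$$S_4\ge204.4\cdot6\cdot4^{1/3}\,\frac{m^2}{a^2}>480 . \tag{C.2}$$

Survival to the present requires only $S_4\gtrsim4\ln(m/H_0)=428$, where $H_0$ is the Hubble constant.

In three dimensions the one-field value is about $44\,m^3/b^2$ [20], so the energy barrier is at least about $130\,m$. Thermal transitions are then negligible if, for example, the universe was reheated to $T=m/5$. This is well above the freeze-out temperature.
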